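\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{exam}[lemm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_p}
\newcommand{\Zp}{\hat{\mathbb Z}_p}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title[Twisted $p$-periodic cohomology]{Twisted ${\bf p}$-periodic cohomology and the Atiyah--Todd numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group with twisted $p$-periodic cohomology acts freely on a finite dimensional mod $p$ homology sphere. For odd $p$ we determine the smallest multiple of the period which can always be realized by such a sphere. The multiplier is the $p$-part of an Atiyah--Todd number and depends only on the degree in which periodicity begins.
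\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, $G$ a group and $\omega:G\to\Zp^\times$ a homomorphism. We denote by $\Zp(\omega)$ the corresponding $G$-module and put $M_\omega=M\otimes\Zp(\omega)$.

\begin{defi}
Let $n>0$ and $d\ge0$. A class $e\in H^n(G,\Zp(\omega))$ is a periodicity class after $d$ steps if
$$e\cup-:H^i(G,M)\to H^{i+n}(G,M_\omega)$$
is bijective for every $i>d$ and every $\Z G$-module $M$ annihilated by a power of $p$. If such a class exists for some $\omega$, $n$ and $d$, then $G$ has twisted $p$-periodic cohomology.
\end{defi}

The powers of $e$ are again periodicity classes after $d$ steps, so no group is excluded by asking that $n$ be even and at least $4$. By a mod $p$ homology $k$-sphere we mean a $CW$-complex with the $\F$-homology of $S^k$. For a connected complex $E$, let $cd_{\F}E$ be the supremum of the degrees in which $E$ has non-zero cohomology with coefficients in some $\F[\pi_1E]$-module.

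\begin{theo}[Mislin--Talelli \cite{MT}]\label{MTthm}
The groups with twisted $p$-periodic cohomology are those groups $G$ for which some simply connected free $G$-$CW$-complex $X$ is a mod $p$ homology sphere and has $cd_{\F}(X/G)<\infty$.
\end{theo}

This theorem does not provide a finite dimensional $X$, and its proof replaces $e$ by an unspecified power. For finite groups no power is needed: period $n$ is realized by an $(n-1)$-sphere \cite{Swan}. Our aim is to find out which power is needed in general.

Write $\nu$ for the $p$-adic valuation and put
$$M_p(d)=p^\mu,\qquad \mu=\max\{\,r+\nu(r)\ :\ r\ge1,\ 2r(p-1)<d\,\},$$
with $\mu=0$ if there is no such $r$. This is the $p$-part of an Atiyah--Todd number, or complex James number \cite{AT}. We set $m_p(d)=M_p(d)$ if $p$ is odd, and also if $p=2$ and either $d\le2$ or $d=2^i+1$ with $i\ge3$. In the remaining cases we set
$$m_2(d)=2^{\lfloor (d-1)/2\rfloor+\lceil\log_2d\rceil}<2d\cdot M_2(d).$$
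In Section \ref{proofs} we prove the following.

\begin{theo}\label{main}
Suppose that $G$ has a periodicity class of even degree $n\ge4$ after $d$ steps, and let $N$ be a positive multiple of $n\cdot m_p(d)$. Then there is a simply connected free $G$-$CW$-complex $X$ which is a mod $p$ homology $(N-1)$-sphere and satisfies
$$\dim X\le N-1+d.$$
If $d$ is minimal for the given class, then no free $G$-$CW$-complex of dimension less than $N-1+d$ is a mod $p$ homology $(N-1)$-sphere.
\end{theo}

Together with Theorem \ref{MTthm}, this gives a characterization by finite dimensional complexes.

\begin{coro}
A group $G$ has twisted $p$-periodic cohomology if and only if some finite dimensional, simply connected free $G$-$CW$-complex is a mod $p$ homology sphere.
\end{coro}

In Section \ref{examples} we show that the factor $M_p(d)$ cannot be avoided, even if the twisting is trivial and the Euler class is allowed to be arbitrary.

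\begin{theo}\label{sharp}
Let $d\ge\max(5,2p-1)$. There is a finitely presented group $G$ with the following properties.
\begin{itemize}
\item[a)] For every even $n>d$ there is an $e\in H^n(G,\Z)$ such that $e\cup-$ is bijective on $H^i(G,M)$ for all $i>d$ and all $\Z G$-modules $M$.
\item[b)] If a free $G$-$CW$-complex $X$ is a mod $p$ homology $(N-1)$-sphere, $N\ge2$, and $cd_{\F}(X/G)<\infty$, then $2M_p(d)$ divides $N$.
\end{itemize}
\end{theo}

Call $m>0$ a \emph{universal multiplier} for $(p,d)$ if every group with a periodicity class of even degree $n\ge4$ after $d$ steps has a finite dimensional free $G$-$CW$-complex which is a mod $p$ homology $(mn-1)$-sphere. Taking $n/2$ prime to $p$ in Theorem \ref{sharp}, we obtain the following.

\begin{coro}
For odd $p$, the universal multipliers for $(p,d)$ are exactly the multiples of $M_p(d)$. In particular, the period itself can always be realized if and only if $d\le 2p-2$.
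\end{coro}

For $p=2$ our answer is not complete. The same description of the universal multipliers holds for $d\le2$ and for $d=9,17,33,\dots$, but for the other $d\ge5$ we locate the least one only up to a factor smaller than $2d$.

Adem and Smith \cite{AS} proved that groups with integrally periodic cohomology act freely on finite dimensional homotopy spheres, again after passing to an unspecified power of the periodicity class. Our method makes their theorem effective.

\begin{theo}\label{main2}
Let $n\ge4$ be even and let $e\in H^n(G,\Z)$ be such that $e\cup-$ is bijective on $H^i(G,M)$ for all $i>d$ and all $\Z G$-modules $M$. For every positive multiple $N$ of $n\prod_pm_p(d)$ there is a free $G$-$CW$-complex $X\simeq S^{N-1}$ with $\dim X\le N-1+d$.
\end{theo}

By Theorem \ref{sharp}, the odd part of this multiplier is best possible.

The main new ingredient is Theorem \ref{lift}, which lifts the $m_p(d)$-th power of any even dimensional cohomology class, on any space, to stable cohomotopy in a range. For the generator of $H^2(\mathbb CP^\infty)$ this is the problem solved by Atiyah--Todd \cite{AT} and Adams--Walker \cite{AW}. The passage from a partial Euler class to a spherical fibration follows \cite{AS} and \cite{MT}, and the reduction of dimension is the method of Wall \cite{Wall}. Vanishing lines are used to bound torsion as in Mathew \cite{Mathew}, and the argument for $p=2$ is modelled on one of Hopkins and Smith \cite{HS}. For groups of finite virtual cohomological dimension see \cite{CP}, and for surveys see \cite{HP} and \cite{HY}.

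\section{Periodicity after $d$ steps and finite dimensional models}

For $e\in H^n(G,\Zp(\omega))$, let $T^*(M)$ be the cohomology of $G$ with coefficients in the fibre of the map $e\otimes M:M\to M_\omega[n]$ in the derived category. This is a cohomological functor of $M$, and there is an exact sequence
$$\cdots\to T^i(M)\to H^i(G,M)\xrightarrow{e\cup-}H^{i+n}(G,M_\omega)\to T^{i+1}(M)\to\cdots.$$

\begin{lemm}\label{steps}
Let $e$ be a periodicity class after some number of steps, and let $d\ge0$. The following are equivalent.
\begin{itemize}
\item[a)] $e$ is a periodicity class after $d$ steps.
\item[b)] $H^i(G,P)=0$ for all $i>d$ and all projective $\F G$-modules $P$.
\item[c)] For all $M$ annihilated by a power of $p$, the map $e\cup-$ is bijective on $H^i(G,M)$ for $i>d$ and surjective for $i=d$.
\end{itemize}
\end{lemm}

\begin{proof}
On $H^*(G,P)$, cup product with $e$ is composition with an element of $\Ext^n_{\F G}(P,P_\omega)=0$. Thus a) implies b). Assume b). Since $P_\omega$ is projective, $T^i(P)=0$ for $i>d$. Since $T^i$ vanishes identically for large $i$, dimension shifting gives $T^i(M)=0$ for all $i>d$ and all $\F G$-modules $M$. Induction on the exponent of $M$ gives c). Clearly c) implies a).
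\end{proof}

\begin{lemm}\label{model}
Let $E$ be a connected $CW$-complex with fundamental group $G$ and universal cover $\tilde E$. Let $D\ge3$, and suppose that $cd_{\F}E\le D$ and $H_j(\tilde E,\F)=0$ for $j>D$. Then there are a simply connected free $G$-$CW$-complex $X$ of dimension at most $D$ and a $G$-map $X\to\tilde E$ which is an $\F$-homology isomorphism.
\end{lemm}

\begin{proof}
Let $C_*$ be the cellular chain complex of $\tilde E$ over $\F$ and let $Y$ be the $(D-1)$-skeleton of $\tilde E$. The homology $H_*(\tilde E,Y;\F)$ is concentrated in degree $D$, where it is $C_D/\partial C_{D+1}$. The cocycle $\partial:C_{D+1}\to\partial C_{D+1}$ is a coboundary, because $cd_{\F}E\le D$. So $\partial C_{D+1}$ is a summand of $C_D$, and the quotient is projective.

Enlarge $Y$ to $Y'$ by wedging on free orbits of $(D-1)$-spheres, mapped to $\tilde E$ by constant maps. This adds a free module to the relative homology. By the Eilenberg swindle we can arrange that $H_D(\tilde E,Y';\F)$ is free over $\F G$. The map $Y'\to\tilde E$ is a $(D-1)$-connected map of simply connected spaces. By the Hurewicz theorem, a basis of $H_D(\tilde E,Y';\F)$ lifts to $\pi_D(\tilde E,Y')$. Attaching free orbits of $D$-cells along these lifts produces $X$.
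\end{proof}

\section{Stable fibrations, Thom spectra and Adams towers}\label{stable}

We work in the stable $\infty$-category of modules over the $p$-adic sphere spectrum $\Sp$ and call its objects spectra. We write $\otimes$ for their smash product, $H=H\Zp$, and $q=2p-2$. Cohomology of spectra has coefficients in $\Zp$ unless others are shown. A spectrum is $k$-connective if its homotopy groups vanish below degree $k$.

A \emph{stable fibration of dimension $n$} over a connected $CW$-complex $X$ is a family $\eta$ of spectra over $X$ with fibres equivalent to $\Sigma^n\Sp$. It is classified by a map $X\to BGL_1\Sp$ and has an orientation character $\omega:\pi_1X\to\Zp^\times$. We write $\eta^m$ for its fibrewise smash powers.

Let $Z(\eta)$ be the Thom spectrum of $\eta^{-1}$. Maps $Z(\eta)\to E$ are the same as sections of $\eta\otimes E$. In particular,
$$H^0(Z(\eta))=H^n(X,\Zp(\omega)).$$
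The $i$-skeleton $Z(\eta)^{(i)}$ is the Thom spectrum over the $(i+n)$-skeleton of $X$. The diagonal of $X$ gives a map
$$\Delta:Z(\eta^m)\to Z(\eta)^{\otimes m},$$
and $x^m=\Delta^*(x^{\otimes m})$. This map is equivariant for the symmetric group, which acts on the source fibrewise by permuting the factors of $\eta^m$. Equivariance is always meant in the homotopy coherent (Borel) sense.

\begin{lemm}\label{eta}
Every $\omega:\pi_1X\to\Zp^\times$ is the orientation character of a stable fibration of any prescribed dimension.
\end{lemm}

\begin{proof}
As a discrete group, $\Zp^\times$ is the product of a copy of $\Zp$ with a group of order $p-1$ if $p$ is odd, or with $\{\pm1\}$ if $p=2$. By taking smash products, it suffices to treat each factor $\Gamma$. For $\{\pm1\}$ use the sign representation. For the other factors, the obstructions to lifting $B\Gamma\to B\Zp^\times$ to $BGL_1\Sp$ lie in $H^{i+2}(\Gamma,\pi_i\Sp)$, $i\ge1$, with trivial action on the finite $p$-groups $\pi_i\Sp$. These groups vanish, since $\Gamma$ has the mod $p$ homology of a point or a circle.
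\end{proof}

Let $I$ be the fibre of $\Sp\to H$, and let $\cdots\to I_2\to I_1=I$ be its minimal mod $p$ Adams tower. Thus there are cofibre sequences $I_{s+1}\to I_s\to K_s$, with $K_s$ a wedge of shifts of $H\F$ of finite type. Put $U_s=H^*(\Sigma^sI_s,\F)$. We have exact sequences of modules over the Steenrod algebra $\mathcal A$,
$$0\to U_{s+1}\to Q_s\to U_s\to0,$$
where $Q_s=H^*(\Sigma^sK_s,\F)$ is a minimal free cover and $U_1$ is the kernel of $\mathcal A/\mathcal A\beta\to\F$. The generators of $Q_s$ in degree $t$ are dual to $\Ext_{\mathcal A}^{s,t}(\F,\F)$, $t>s$.

We use the vanishing theorems of Adams and Liulevicius (\cite{Liu}, \cite[Theorem 3.4.5]{Rav}). They state that this $\Ext$ group is zero for $0<t-s<sq-\epsilon$. Here one can take $\epsilon=2$ for odd $p$ and $\epsilon=3$ for $p=2$, and $\epsilon=1$ if $p=2$ and $s\equiv1\bmod4$. Consequently
\begin{equation}\label{conn}
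I_s\ \text{ is }(sq-\epsilon)\text{-connective}.
\end{equation}
For odd $p$ we need to gain one more dimension.

\begin{lemm}\label{tower}
Let $p$ be odd.
\begin{itemize}
\item[a)] A map from a cell spectrum of dimension at most $sq-1$ to $\Sigma I_s$ is null if it is zero on $H^{sq-1}(-,\F)$.
\item[b)] There are lifts $\rho_s:I_s\to I_{s+1}$ of $p:I_s\to I_s$ such that, for every $s\ge1$, the composite
$$\theta_s:H\to\Sigma I_1\xrightarrow{\Sigma(\rho_{s-1}\cdots\rho_1)}\Sigma I_s$$
is zero on $H^{sq-1}(-,\F)$.
\end{itemize}
\end{lemm}

\begin{proof}
Since $p$ annihilates $K_s$, lifts $\rho_s$ exist. By \eqref{conn}, $p$ then annihilates $\pi_{sq-2}I_s$, which is the first possibly non-zero homotopy group. This proves a).

Give $\mathcal A$ its second grading, by the number of Bocksteins, and call it the $\beta$-degree. We may take the minimal resolution to be bigraded. In all the modules $U_s$ and $Q_s$, degree and $\beta$-degree are congruent modulo $q$. The generators of $Q_s$ have $\beta$-degree at most $s$. Indeed, the May spectral sequence \cite[Section 3.2]{Rav} starts from an algebra on classes $a_i$, $h_{ij}$, $b_{ij}$ with homological degrees $1,1,2$ and $\beta$-degrees $1,0,0$.

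A lift $\rho_s$ amounts to an extension of $I_s\to K_s$ over $I_s\otimes\Sp/p$. Every $\mathcal A$-linear lift
$$Q_s\to U_s\otimes H^*(\Sp/p,\F)$$
of $Q_s\to U_s$ is realized by such an extension. Its restriction to $U_{s+1}$ is $\pm\rho_s^*$ tensored with the top class of $\Sp/p$, which has $\beta$-degree one. We choose a bihomogeneous lift, so that $\rho_s^*$ lowers the $\beta$-degree by one.

Now $H^{sq-1}(\Sigma I_s,\F)$ is the part of $U_s$ in degree $sq+s-2$, the lowest possible degree. Its non-zero homogeneous elements are therefore generators. Their $\beta$-degree is at most $s$ and congruent to $s-2$ modulo $q\ge4$, hence at most $s-2$. As $\theta_s^*$ lowers the $\beta$-degree by $s-1$, it sends them to zero.
\end{proof}

\section{Powers of cohomology classes}

In this section we prove the following lifting theorem.

\begin{theo}\label{lift}
Let $\eta$ be a stable fibration of even dimension over a connected $CW$-complex, let $x\in H^0(Z(\eta))$, and let $m=m_p(d)$ with $d\ge2$. Then $x^m:Z(\eta^m)\to H$ lifts to the Postnikov section $\tau_{\le d-2}\Sp$.
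\end{theo}

It suffices to lift $x^m$ to $\Sp$ on the $(d-1)$-skeleton. Indeed, the resulting map to $\tau_{\le d-2}\Sp$ extends over the remaining cells, and a class in $H^0$ is determined by its restriction to that skeleton.

Assume first that $p$ is odd. The idea is to keep track, for all skeleta at once, of the power of $p$ by which a class must be multiplied in order to lift to $\Sp$.

A \emph{filtered spectrum} is a sequence $B_0\to B_1\to\cdots$. We write $B_\infty$ for its colimit, $B_{-1}=0$, and $\gr_rB=B_r/B_{r-1}$. Every homotopy commutative ladder between two sequences comes from a filtered map. Products are filtered by
$$(B\otimes B')_r=\operatorname{colim}_{a+b\le r}B_a\otimes B'_b,$$
so that $\gr_r(B\otimes B')=\bigoplus_{a+b=r}\gr_aB\otimes\gr_bB'$. A Thom spectrum $Z$ will be filtered by the skeleta
$$Z_r=Z^{((r+1)q-1)}.$$
Let $L$ be the filtered spectrum $\Sp\xrightarrow{p}\Sp\xrightarrow{p}\cdots$. Then $\gr_0L=\Sp$ and $\gr_cL=\Sp/p$ for $c>0$.

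\begin{defi}
Let $\lambda:\N\to\N$ be non-decreasing and unbounded, with $\lambda(0)=0$. A class $y\in H^0(Z)$ has type $\lambda$ if there is a filtered map $f:Z_\bullet\to L_{\lambda(\bullet)}$ such that $f_0:Z_0\to\Sp$ lifts the restriction of $y$.
\end{defi}

A class of type $\lambda$ also has every larger type. If $\lambda(r)=0$, then it lifts to $\Sp$ on $Z_r$.

\begin{lemm}\label{start}
Every $y\in H^0(Z)$ has the type $\lambda_0(r)=r$.
\end{lemm}

\begin{proof}
The spectra $J_r=I_{r+1}$ and the maps $\rho_{r+1}$ form a filtered spectrum, and the maps $I_{r+1}\to\Sp$ give a filtered map $J\to L$. Its cofibre has $(L/J)_0=H$, so $y$ defines a filtered map $Z_\bullet\to L/J$. To lift it to $L$ we construct, by induction on $r$, a null-homotopy of the composite $Z_\bullet\to\Sigma J$.

The obstruction at stage $r$ is a map $\gr_rZ\to\Sigma I_{r+1}$ whose restriction to $Z_r$ is $\theta_{r+1}\circ y$. In degree $(r+1)q-1$ the cohomology of $\gr_rZ$ injects into that of $Z_r$. So the obstruction is null by Lemma \ref{tower}.
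\end{proof}

Next we approximate the diagonal by a filtered map without losing its symmetry. Let $\Sym$ be the symmetric group on $p$ letters.

\begin{lemm}\label{diag}
Let $\eta$ have even dimension, and put $Z=Z(\eta)$ and $Y=Z(\eta^p)$. Let $B$ be a filtered spectrum with $B_0=\Sp$ and with each $\gr_rB$ of finite type and $rq$-connective. Put $W=B^{\otimes p}$. For any $\varphi:Z\to B_\infty$, the map $\varphi^{\otimes p}\Delta:Y\to W_\infty$ is the colimit of a filtered map $\delta:Y_\bullet\to W_\bullet$ such that $\sigma\delta\simeq\delta$, as filtered maps, for all $\sigma\in\Sym$.
\end{lemm}

\begin{proof}
A transposition acts on $\eta^p$ with degree one on the fibres, because $\eta$ has even dimension. It thus defines an element of order at most $2$ in $[X,SL_1\Sp]$, where $X$ is the base. Squaring is a self-equivalence of $SL_1\Sp$, since $p$ is odd. Therefore every $\sigma\in\Sym$ acts on $\eta^p$, and so on the filtered spectrum $Y_\bullet$, by a map homotopic to the identity.

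Let $\Gamma$ be the $1$-skeleton of $E\Sym$. We construct compatible equivariant maps
$$\Gamma_+\otimes Y/Y_{r-1}\to W_\infty/W_{r-1},\qquad r\ge0,$$
starting with the one given by $\varphi^{\otimes p}\Delta$. To pass from $r$ to $r+1$ we must show that the induced map
\begin{equation}\label{obst}
\Gamma_+\otimes\gr_rY\to W_\infty/W_r
\end{equation}
is equivariantly null. Put $t=(r+1)q$. The target is $t$-connective, with $t$-th homotopy group
$$\pi=\bigoplus_{r_1+\dots+r_p=r+1}V_{r_1}\otimes_{\Zp}\dots\otimes_{\Zp} V_{r_p},\qquad V_i=\pi_{iq}\gr_iB.$$
The source is built from free $\Sym$-cells of dimension at most $t$. So \eqref{obst} is null if its class in the Borel cohomology $H^t_\Sym(\Gamma_+\otimes\gr_rY,\pi)$ vanishes. This group injects into $H^t_\Sym(\Gamma_+\otimes Y_r,\pi)$, since $\Gamma_+\otimes Y_{r-1}$ has dimension at most $t-2$. There our class is the restriction of the class $o\in H^t_\Sym(Y_r,\pi)$ defined by $\varphi^{\otimes p}\Delta$.

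Consider the spectral sequence
$$H^i(\Sym,H^{t-i}(Y_r,\pi))\Longrightarrow H^t_\Sym(Y_r,\pi).$$
The term $i=0$ vanishes, as $Y_r$ has dimension less than $t$. Decompose each $V_i$ into cyclic modules. Then $\pi$ is a finite sum of modules $\Z[\Sym/K]\otimes A$, where $K$ is a product of symmetric groups and $A$ is a $\Zp$-module with trivial action. No signs occur, because $q$ is even. By the first paragraph, $H^{t-1}(Y_r,\pi)$ has the same form. The term $i=1$ is therefore a sum of groups $\operatorname{Hom}(K,A)$, and these vanish because $K$ is generated by involutions. Hence $o$ has filtration at least $2$ and restricts to zero over $\Gamma$.

Taking fibres, we obtain an equivariant filtered map $\Gamma_+\otimes Y_\bullet\to W_\bullet$. Let $\delta$ be its restriction to a vertex. Since $\Gamma$ is connected, $\sigma\delta\simeq\delta\sigma\simeq\delta$.
\end{proof}

The next lemma is a homotopical form of the congruence $(\sum a_c)^p\equiv\sum a_c^p\bmod p$.

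\begin{lemm}\label{power}
Let $\eta$ have even dimension and let $y\in H^0(Z(\eta))$ have type $\lambda$. Put
\begin{align*}
\lambda^*(r)&=\max\{\lambda(r_1)+\dots+\lambda(r_p)\ :\ r_1+\dots+r_p\le r\},\\
\lambda'(r)&=\max\{\lambda^*(r)-1,\ p\,\lambda(\lfloor r/p\rfloor)\}.
\end{align*}
Then $y^p\in H^0(Z(\eta^p))$ has type $\lambda'$.
\end{lemm}

\begin{proof}
Let $Z=Z(\eta)$ and $Y=Z(\eta^p)$, and let $f:Z_\bullet\to L_{\lambda(\bullet)}$ exhibit the type of $y$.

\smallskip
\emph{Step 1: $y^p$ has type $\lambda^*$.} We first factor $f$ through a filtered spectrum $B$ as in Lemma \ref{diag}. Put $B_0=\Sp$. Given $B_{r-1}$, let $B_r$ be the pull-back of
$$L_{\lambda(r)}\to L_{\lambda(r)}/B_{r-1}\leftarrow\tau_{\ge rq}(L_{\lambda(r)}/B_{r-1}).$$
Then $\gr_rB$ is $rq$-connective and of finite type. Since $\gr_rZ$ is $rq$-connective for $r\ge1$, the map $f_r$ lifts to $B_r$, compatibly with the previous lift. We obtain $\varphi:Z\to B_\infty$, and $y$ is the pull-back of the class in $H^0(B_\infty)$ which restricts to $1$ on $B_0$. Let $\delta:Y_\bullet\to W_\bullet$ be as in Lemma \ref{diag}. Then $\delta_0:Y_0\to W_0=\Sp$ lifts $y^p$.

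The identifications $L_a\otimes L_b=\Sp=L_{a+b}$ commute up to homotopy with the structure maps. The only obstructions to making them a map of $\N^2$-diagrams come from the unit squares and lie in $\pi_1\Sp=0$. This gives a filtered map $L\otimes L\to L$ and, by iteration, $\alpha:L^{\otimes p}\to L$. The maps $B_r\to L_{\lambda(r)}$ induce the equivariant middle arrow in
$$g:\ Y_\bullet\xrightarrow{\delta}W_\bullet\to(L^{\otimes p})_{\lambda^*(\bullet)}\xrightarrow{\alpha}L_{\lambda^*(\bullet)}.$$
The composite $g$ shows that $y^p$ has type $\lambda^*$.

\smallskip
\emph{Step 2: cancellation.} We have $\lambda^*-1\le\lambda'\le\lambda^*$. Fix $c\ge1$ and suppose that the set of $r$ with $\lambda^*(r)=c$ and $\lambda'(r)=c-1$ is not empty. It is then an interval $[a,b]$ with $a\ge1$ and $\lambda^*(a-1)<c$. We claim that the map
$$\bar g:Y_b/Y_{a-1}\to L_c/L_{c-1}=\Sp/p$$
induced by $g$ is null.

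For $\mathbf c=(c_1,\dots,c_p)$ with sum $c$, put $L(\mathbf c)=\bigotimes_i\gr_{c_i}L$. Then $\bar g=\sum_{\mathbf c}\alpha_{\mathbf c}h_{\mathbf c}$, where
$$h_{\mathbf c}:Y_b/Y_{a-1}\to W_b/W_{a-1}\to L(\mathbf c),\qquad\alpha_{\mathbf c}:L(\mathbf c)\to\Sp/p$$
are the components of the maps in Step 1. By the symmetry of $\delta$, we have $h_{\sigma\mathbf c}\simeq\sigma h_{\mathbf c}$.

Suppose that $\mathbf c=(c/p,\dots,c/p)$. Since $\lambda'(b)<c$, we have $\lambda(\lfloor b/p\rfloor)<c/p$. So no tuple with $\sum r_i\le b$ has $(\lambda(r_i))_i=\mathbf c$. Hence $W_b\to(L^{\otimes p})_c$ factors through the colimit from which the index $\mathbf c$ is omitted, compatibly with $W_{a-1}\to(L^{\otimes p})_{c-1}$. Thus $h_{\mathbf c}$ is null.

The other tuples form free orbits under a $p$-cycle $\sigma$. The orbit of $\mathbf c$ contributes
$$\Big(\sum_{i=0}^{p-1}\alpha_{\sigma^i\mathbf c}\,\sigma^i\Big)h_{\mathbf c}$$
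to $\bar g$. We show that the sum in parentheses is zero in the $\F$-vector space $[L(\mathbf c),\Sp/p]$. Each summand has degree one on the bottom cell. The dimension of $L(\mathbf c)$ is the number of non-zero $c_i$, and $\pi_i(\Sp/p)=0$ for $0<i<2p-3$. So the $p$ summands are equal, unless $p=3$ and all $c_i$ are non-zero.

In that case every $\alpha_{\sigma^i\mathbf c}$ is the same map, namely the iterate of the unique map $\Sp/3\otimes\Sp/3\to\Sp/3$ of degree one on the bottom cell. The space $[(\Sp/3)^{\otimes3},\Sp/3]$ has dimension at most two, since $\pi_3(\Sp/3)=\Z/3\Z$ and there is only one $3$-cell. As $\sigma-1$ is nilpotent on this space, $1+\sigma+\sigma^2=(\sigma-1)^2$ acts as zero. The claim follows.

\smallskip
\emph{Step 3: division by $p$.} By the claim, $g_b$ lifts to a map $Y_b\to L_{c-1}$ whose restriction to $Y_{a-1}$ is the image of $g_{a-1}$. For $r\in[a,b]$, let $g'_r$ be its restriction to $Y_r$. Do this for every $c$, and put $g'_r=g_r$ for all remaining $r$. Then $g'_r:Y_r\to L_{\lambda'(r)}$ lifts $g_r$, and $g_0'=g_0$.

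These maps form a homotopy commutative ladder. This is clear when $r-1$ and $r$ lie in the same interval $[a,b]$. Otherwise $\lambda'(r)\ge\lambda^*(r-1)$, and the restriction of $g'_r$ to $Y_{r-1}$ is the image of $g_{r-1}$, hence of $g'_{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift} for odd $p$]
For $j\ge0$ put $\epsilon_j(s)=\max(0,j-\nu(s))$, with $\epsilon_j(0)=0$, and
$$\lambda_j(r)=\max_{0\le s\le r}\,(s-\epsilon_j(s)).$$
Since $\epsilon_{j+1}(ps)=\epsilon_j(s)\le p\,\epsilon_j(s)$, we have $p\,\lambda_j(\lfloor r/p\rfloor)\le\lambda_{j+1}(r)$. Since $\nu(\sum s_i)\ge\min\nu(s_i)$, we have $\epsilon_{j+1}(\sum s_i)\le1+\sum\epsilon_j(s_i)$, and therefore $\lambda_j^*-1\le\lambda_{j+1}$. Thus $\lambda_j'\le\lambda_{j+1}$. By Lemmas \ref{start} and \ref{power}, $x^{p^j}$ has type $\lambda_j$ for all $j$.

Let $R=\lfloor(d-1)/q\rfloor$. Then $\lambda_j(R)=0$ as soon as $j\ge s+\nu(s)$ for $1\le s\le R$, which is the case for $p^j=M_p(d)$. So $x^{M_p(d)}$ lifts to $\Sp$ on the skeleton of dimension $(R+1)q-1\ge d-1$.
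\end{proof}

\begin{proof}[Proof of Theorem \ref{lift} for $p=2$]
We may assume $d\ge3$. We use the $H$-based Adams spectral sequence for maps into $\Sp$, which comes from the tower $I^{\otimes s}$. Its layers are $H\otimes I^{\otimes s}$. The spectrum $H\otimes I$ is a wedge of positive shifts of $H\mathbb F_2$, so the layers with $s\ge1$ are annihilated by $2$. The spectral sequence has external products, which satisfy the Leibniz rule and are commutative from $E_2$ on \cite[Ch.~IV, \S4]{BMMS}. Say that a class in $H^0$ has \emph{depth $s$} if it survives to $E_s$, that is, if it lifts to $\Sp/I^{\otimes s}$.

We have $Sq^1x=0$, so the Cartan formula gives $Sq^i(x^{2^b})=0$ for $0<i<2^{b+1}$. The first differential is given by Steenrod operations of positive degree. Hence $x^{2^b}$ has depth $2$ on the $(2^{b+1}-1)$-skeleton.

Next, let $\xi$ have even dimension and let $y\in H^0(Z(\xi))$ have depth $s\ge2$ on the $k$-skeleton, $k\ge2$. We claim that $y^2$ has depth $s+1$ on the $(k-1)$-skeleton. On the $1$-skeleton, a chosen lift of $y$ to $\Sp/I^{\otimes s}$ lifts further to $\Sp$. Form the push-out $B=\Sp\cup_{Z(\xi)^{(1)}}Z(\xi)$. It is connective, and $y$ comes from a class $u\in H^0(B)$ of depth $s$ on $B^{(k)}$. By cellular approximation, the diagonal gives a map
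$$\delta:Z(\xi^2)^{(k-1)}\to B^{(k)}\otimes B^{(k)},$$
unique up to homotopy. So $\delta$ commutes up to homotopy with the transpositions. The transposition of $\xi^2$ has fibre degree one. It therefore induces the identity of $H\otimes\xi^2$, and hence of the $E_1$-term for the source of $\delta$. Consequently
$$d_s(y^2)=\delta^*(d_su\times u+u\times d_su)=2\,\delta^*(d_su\times u)=0,$$
which proves the claim.

It follows that $x^{2^{b+v}}$ has depth $v+2$ on the $(d-1)$-skeleton whenever $2^{b+1}-v\ge d$. The map $I^{\otimes s}\to I$ factors through $I_s$, since it is a composite of $s-1$ maps which vanish in mod $2$ cohomology. So the obstruction to lifting $x^{2^{b+v}}$ to $\Sp$ on this skeleton factors through $\Sigma I_{v+2}$, and it vanishes if that spectrum is $d$-connective.

Let $R=\lfloor(d-1)/2\rfloor$. By \eqref{conn}, both requirements hold for $b=\lceil\log_2d\rceil$ and $v=R$. If $d=2^i+1$ with $i\ge3$, then $R+1\equiv1\bmod4$, and they hold for $b=i$ and $v=R-1$. In this case $b+v=R+\nu(R)$, so $2^{b+v}=M_2(d)$.
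\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{proofs}

Let $N\ge4$ be even. For $k\ge0$, let $F_k$ be the $(N-1+k)$-th Postnikov section of the $p$-completed sphere $\hat S^{N-1}_p$. A fibration over $K(G,1)$ with fibre $F_k$ has an orientation character $\chi$ and an Euler class $\varepsilon\in H^N(G,\Zp(\chi))$, its first twisted $k$-invariant. The following lemma is the inductive step of \cite{AS} and \cite{MT}, with its range made precise.

\begin{lemm}\label{extend}
Let $F_k\to E_k\to K(G,1)$ be a fibration whose Euler class is a periodicity class after $d$ steps. If $k\ge d-2$, then it is the fibrewise Postnikov section of a fibration with fibre $F_{k+1}$.
\end{lemm}

\begin{proof}
Let $\pi=\pi_{N+k}\hat S^{N-1}_p$, a finite $p$-group, and let $\theta\in H^{N+k+1}(F_k,\pi)$ be the $k$-invariant of $F_{k+1}$. Homotopy classes of self-equivalences of $F_k$, and of $F_{k+1}$, correspond bijectively to their degrees in $\Zp^\times$. So the homotopy action of $G$ on $F_k$ lifts to $F_{k+1}$. This makes $\pi$ a $G$-module and $\theta$ an invariant class. It suffices to extend $\theta$ to a class in $H^{N+k+1}(E_k,\pi)$, with local coefficients, for such a class is the twisted $k$-invariant of the required $E_{k+1}\to E_k$.

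For $t\le N+k$, the group $H^t(F_k,\pi)$ vanishes unless $t=0$ or $t=N-1$. In the Serre spectral sequence, the differential between these two rows is, up to sign,
$$\varepsilon\cup-:H^i(G,\pi_{\chi^{-1}})\to H^{i+N}(G,\pi).$$
Only two differentials can be non-zero on $\theta$. The value of the first is represented by an element of the kernel of this map for $i=k+3$. The value of the second lies in its cokernel for $i=k+2$. Both groups vanish by Lemma \ref{steps} c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e\in H^n(G,\Zp(\omega))$ be the given class, and put $m=N/n$ and $k=\max(d-2,0)$. We first construct a fibration over $K(G,1)$ with fibre $F_k$ and Euler class $\pm e^m$.

If $d\le q$, then $F_k=K(\Zp,N-1)$, because by Serre's theorem $\pi_{N-1+i}\hat S_p^{N-1}=0$ for $0<i<2p-3$. In this case $e^m$ classifies the desired fibration.

Otherwise $R=\lfloor(d-1)/q\rfloor\ge1$, and
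$$d\le(R+1)q<4p^R\le N.$$
So $k\le N-3$, and the Freudenthal theorem gives $F_k\simeq\Omega^\infty\Sigma^{N-1}\tau_{\le k}\Sp$. Choose a stable fibration $\eta$ over $K(G,1)$ of dimension $n$ with character $\omega$ (Lemma \ref{eta}). Apply Theorem \ref{lift} to $e^{m/m_p(d)}$. It shows that $e^m$ lifts to a section of $\eta^m\otimes\tau_{\le k}\Sp$. In the associated bundle of infinite loop spaces, let $E_k$ be the space of fibrewise paths from the zero section to this section. Then $E_k\to K(G,1)$ has fibre $F_k$. Comparison with $\eta^m\otimes H$ shows that its Euler class is $\pm e^m$.

Now apply Lemma \ref{extend} repeatedly and pass to the homotopy limit. We obtain a fibration
$$\hat S^{N-1}_p\to E\to K(G,1)$$
with the same Euler class, and we may replace $E$ by a $CW$-complex. The Gysin sequence and Lemma \ref{steps} c) give $cd_{\F}E\le N-1+d$. The universal cover of $E$ is equivalent to $\hat S_p^{N-1}$, so Lemma \ref{model} provides $X$.

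Finally, let $X'$ be a free $G$-$CW$-complex of dimension $D$ which is a mod $p$ homology $(N-1)$-sphere. By the Gysin sequence, cup product with its twisted mod $p$ Euler class is injective on $H^i(G,P)$ for $i>D-N+1$ and all $\F G$-modules $P$. For projective $P$ this map is zero, as in the proof of Lemma \ref{steps}. By that lemma, $e$ is a periodicity class after $D-N+1$ steps. If $d$ is minimal, this gives $D\ge N-1+d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $m=N/n$ and $k=\max(d-2,0)$, and let $S^0$ be the integral sphere spectrum. The obstruction to lifting $e^m$ to $\tau_{\le k}S^0$ lies in cohomology with coefficients in $\tau_{[1,k]}S^0$. This spectrum is the finite product of its primary parts. Each primary component of the obstruction vanishes, by Theorem \ref{lift} with $\eta$ trivial. As above we have $k\le N-3$, since $m_2(d)$ divides $m$. So we obtain a fibration with Euler class $\pm e^m$ whose fibre is the $(N-1+k)$-th Postnikov section of $S^{N-1}$.

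Lemmas \ref{steps}, \ref{model} and \ref{extend} hold, with the same proofs, if one uses $\Z$ in place of $\F$ and $\Zp$, arbitrary $\Z G$-modules, and the uncompleted sphere. They give a simply connected free $G$-$CW$-complex of dimension at most $N-1+d$ with the integral homology of $S^{N-1}$. It is homotopy equivalent to $S^{N-1}$.
\end{proof}

\section{Examples and the proof of Theorem \ref{sharp}}\label{examples}

Let $R=\lfloor(d-1)/q\rfloor\ge1$ and $\ell=R(p-1)$. For a cyclic group $C=\Z/p^a\Z$, let $\Lambda=K(C,1)$ be the infinite lens space, with one cell in each dimension. The first lemma adapts the argument of Atiyah and Todd \cite{AT} to $\Lambda$.

\begin{lemm}\label{lens}
There is an $a\ge1$, depending only on $p$ and $R$, with the following property. If $m\ge1$ and a generator of $H^{2m}(\Lambda,\Zp)$ lifts to $\Sp$-cohomology on the $(2m+2\ell)$-skeleton, then $M_p(d)$ divides $m$.
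\end{lemm}

\begin{proof}
Put $k=p+1$ and choose $b>\nu\big(\prod_{i=1}^\ell(k^i-1)\big)$. Choose $a$ so that $p^b$ divides $\binom{p^a}{i}$ for $1\le i\le\ell+1$. The $p$-adic $K$-theory of the skeleton is
$$\Zp[z]/(z^{m+\ell+1},h),\qquad h=(1+z)^{p^a}-1,$$
with $\psi^kz=(1+z)^k-1$ (cf.\ \cite[\S2.7]{Atiyah}). The part of skeletal filtration at least $2m$ is generated by $z^m$ and has order $p^{a(\ell+1)}$. By comparing orders, it is the quotient of $V=z^m\Zp[z]/(z^{m+\ell+1})$ by the multiples of $z^{m-1}h$. These multiples lie in $p^bV$.

Pull back the Bott class along the given stable map to $\Sigma^{2m}\Sp$ and lift it to $V$. We obtain $\kappa\in V$ whose coefficient of $z^m$ is a unit and for which $(\psi^k-k^m)\kappa\in p^bV\cap zV=p^bzV$. On $zV$, the operator $\psi^k-k^m$ is triangular with diagonal entries $k^m(k^i-1)$, $1\le i\le\ell$. Its image therefore contains $p^bzV$. After changing $\kappa$ by an element of $zV$, we may assume that $\psi^k\kappa=k^m\kappa$. Then $\kappa$ is a unit multiple of $\log(1+z)^m$. Thus, with $g=\log(1+z)/z$, the coefficients of $g^m$ are $p$-integral up to degree $\ell$.

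Give $z$ the valuation $1/(p-1)$ and put $w=(-z)^{p-1}/p$. Modulo terms of positive valuation we have $g\equiv1+w$ and $zg'\equiv(p-1)w$. From $z(g^m)'=m\,zg'g^{m-1}$ it follows that the coefficient of $z^{r(p-1)}$ in $g^m$ has valuation exactly
$$\nu(m)-\nu(r)-r,$$
provided that $\binom{m-1}{r-1}$ is prime to $p$. This proviso holds if $p^{r-1}$ divides $m$. Induction on $r$ now gives $\nu(m)\ge r+\nu(r)$ for $1\le r\le R$.
\end{proof}

We use Leary's form of the Kan--Thurston theorem \cite[Theorem A]{Leary}. It assigns to a finite simplicial complex $Y$ a finite locally CAT(0) cubical complex $T_Y$ and a homology isomorphism $T_Y\to Y$, naturally for inclusions. Inclusions of connected complexes induce injections on $\pi_1T_Y$, and $\dim T_Y=\dim Y$ if $\dim Y\ne2$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $C$ as in Lemma \ref{lens}. The hypothesis on $d$ gives $4\le2\ell<d$. Apply Leary's theorem to a finite $2\ell$-dimensional simplicial model of $\Lambda^{(2\ell)}$ and to its cone. We obtain groups $K\le A$ with finite classifying spaces of dimensions $2\ell$ and $2\ell+1$. The group $A$ is acyclic, and there is a homology isomorphism $BK\to\Lambda^{(2\ell)}$, which induces a homomorphism $\phi:K\to C$. Put
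$$G=(A\times C)*_KA,$$
where $K$ is embedded in $A\times C$ by $x\mapsto(x,\phi(x))$. This group is finitely presented. The Mayer--Vietoris sequence shows that $H_1(G,\Z)=0$, and that the restriction $H^n(G,\Z)\to H^n(A\times C,\Z)=H^n(C,\Z)$ is onto for $n>2\ell$.

a) Let $n>d$ be even. Choose $e$ restricting to the Euler class of a free linear action of $C$ on $S^{n-1}$. Consider the functors $T^i$ attached to $e$ and to its restrictions. For $A\times C$, the Gysin sequence identifies $T^i(M)$ with $H^{i+n-1}(BA\times S^{n-1}/C,M)$, which vanishes for $i>2\ell+1$. For $A$ and for $K$, the functor $T^i$ vanishes for $i>2\ell+1$ and $i>2\ell$ respectively. By the Mayer--Vietoris sequence, $T^i$ vanishes for $G$ when $i>2\ell+1$. This proves a).

b) The $p$-completed suspension spectrum of the unreduced suspension of $X$ is equivalent to $\Sigma^N\Sp$. The action of $G$ thus defines a stable fibration $\xi$ of dimension $N$ over $BG$, and the two cone points define a section of $\xi$. The orientation character is trivial because $G$ is perfect. The section therefore has a Hurewicz class $\varepsilon\in H^N(G,\Zp)$, whose reduction is the mod $p$ Euler class of $X$.

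Since $cd_{\F}(X/G)<\infty$, cup product with $\varepsilon$ is bijective in high degrees for all $\F G$-modules. By Shapiro's lemma the same holds over $C$. So $\varepsilon$ restricts non-trivially to $H^N(C,\F)$. It follows that $N=2m$ is even and that $\varepsilon$ restricts to a generator of $H^{2m}(\Lambda,\Zp)$.

Oriented stable fibrations are classified by maps to the infinite loop space $BSL_1\Sp$, so homology isomorphisms induce bijections on them. Hence $\xi$ is trivial over the second vertex group $A$, and over $A\times C$ it is pulled back from its restriction $\xi_C$ to $\Lambda$. Comparing the two over $K$, we find that $\xi_C$ is trivial on $\Lambda^{(2\ell)}$.

The map from $\Lambda$ to the $2\ell$-th Postnikov section of $BSL_1\Sp$ is therefore null. That is, $\xi_C\otimes\tau_{\le2\ell-1}\Sp$ is trivial over all of $\Lambda$. Our section now lifts the restriction of $\varepsilon$ to $\tau_{\le2\ell-1}\Sp$-cohomology, and hence to $\Sp$-cohomology on the $(2m+2\ell)$-skeleton. By Lemma \ref{lens}, $M_p(d)$ divides $m$.
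\end{proof}

We end by noting that the $p$-adic class in Theorem \ref{main} cannot be replaced by a class with coefficients in $\F$. The example builds on \cite[Example 7.3]{MT}.

\begin{exam}
Let $p$ be odd and let $t$ act on $\Z_{p^\infty}$ as multiplication by $1+p$. Let $G$ be the amalgam of $\Z_{p^\infty}\rtimes\langle t\rangle$ with the free group on $u,v$ along $t=[u,v]$. Then some class in $H^*(G,\F)$ induces periodicity in high degrees for all $\F G$-modules, but $G$ does not have twisted $p$-periodic cohomology.
\end{exam}

\begin{proof}
The group $G$ has a finite dimensional classifying space for proper actions, and its finite subgroups are cyclic. For groups with such a classifying space, mod $p$ periodicity of all finite subgroups implies that of the group \cite[Theorem 7.2]{MT}. This gives the first assertion.

Any $\omega$ is trivial on $\Z_{p^\infty}$. A periodicity class in $H^n(G,\Zp(\omega))$ would restrict to a non-zero element of $H^n(\Z_{p^\infty},\Zp)$. Then $n$ is even and this group is $\Zp$, with $t$ acting by $(1+p)^{\pm n/2}$. Invariance of the restricted class forces $\omega(t)\ne1$, which is impossible because $t$ is a commutator.
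\end{proof}

\end{document}
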